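# Equivariant perverse sheaves on Coxeter arrangements: a presentation, a basis and a derived equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Coxeter group $W$ of finite rank, we describe $W$-equivariant perverse sheaves on the complexified Tits cone as modules over a finitely presented algebra, and we give a basis of this algebra. This corrects a theorem of Weissman for finite $W$ and extends it to all $W$. For finite $W$, the derived category of the algebra is the whole equivariant constructible derived category. The basis also proves a conjecture of Kapranov, Schechtman, Schiffmann and Yuan on graded bialgebras.

## 1. Introduction

### Setting

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $V$ be the dual of its geometric representation and $U\subset V$ the interior of the Tits cone. A subset $I\subset S$ is *spherical* if $W_I$ is finite. The reflection hyperplanes are locally finite in $U$. They cut it into faces $wF_I$, where $I$ is spherical and $F_I$ is the face of the fundamental chamber with stabiliser $W_I$.

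Put $X=U+iV$. The complexified hyperplanes stratify $X$, with one stratum $X_L$ for each flat $L$ meeting $U$. For finite $W$ we have $X=V_{\mathbb C}$. For affine $W$ one may instead take $U$ to be the Euclidean space and $V$ its space of translations, with the same proofs.

Let $k$ be a commutative ring. In the bounded derived category of $W$-equivariant sheaves of $k$-modules on $X$, let $\mathsf D$ be the full subcategory of complexes whose cohomology is locally constant on the strata. Let $\mathsf{Perv}\subset\mathsf D$ be the perverse heart [BBD]. We impose no finiteness condition on stalks.

### Previous results

- Kapranov and Schechtman [KS] described perverse sheaves on a complexified real arrangement by diagrams indexed by all its faces. Equivariant diagrams appear in [W] and, for affine arrangements, in [SV].
- Weissman [W, Theorem 4.3.1] gave a presentation in Coxeter terms for finite $W$ and $k=\mathbb C$. He left open the affine case and the structure of the localised algebra. His relation (5) needs correction, as we show in §7.
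- Bapat [Ba] gave a non-equivariant algebra and described recollement and intermediate extensions.
- Kapranov, Schechtman, Schiffmann and Yuan [KSSY] described perverse sheaves on $V_{\mathbb C}/W$ for finite $W$. In type $A$ they identified the equivariant diagram category with a category governing set bialgebras.
- Dyckerhoff, Heine, Schneider and Tolmachov [DHST, §5.2] described the constructible $\infty$-category of a finite arrangement, over any ring, by homotopy-coherent gluing data.

### New results

Define a category $\mathcal M$ whose objects are the spherical subsets of $S$. Its generators are $w\colon I\to I$ for $w\in W_I$, and $\gamma^K_I\colon K\to I$ and $\delta^K_I\colon I\to K$ for $I\subset K$. The first relations are:

**(M1)** The map $W_I\to\operatorname{End}(I)$ is a monoid homomorphism. The $\gamma$'s are transitive, as are the $\delta$'s, and $\gamma^I_I=\delta^I_I=1$. Both $\gamma^K_I$ and $\delta^K_I$ commute with $W_I$. Finally, $\gamma^K_I\delta^K_J=\delta^I_{I\cap J}\gamma^J_{I\cap J}$ for $I,J\subset K$.

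The remaining relations are imposed only when $K$ is *maximal* spherical and $I,J$ are *maximal* proper subsets of $K$. Write $e_{I'}=\delta^K_{I'}\gamma^K_{I'}$ for any $I'\subset K$. Let $w_K$ be the longest element of $W_K$, and put $I^*=w_KIw_K$.

**(M2)** If $d\in W_K$ is the shortest element of $W_IdW_J$, then
$$e_I\,d\,e_J=e_{I\cap dJd^{-1}}\;d\;e_{J\cap d^{-1}Id}.$$

**(M3)** The morphism $\gamma^K_{I^*}\,w_K\,\delta^K_I\colon I\to I^*$ is inverted.

Write $\operatorname{Rep}\mathcal M$ for the category of functors from $\mathcal M$ to $k$-modules. It is the module category of the finitely presented algebra $k\mathcal M$.

**Theorem A (presentation).** For every $(W,S)$ and $k$ there is an equivalence $\Phi\colon\operatorname{Rep}\mathcal M\to\mathsf{Perv}$. Over a field, finite-dimensional representations correspond to perverse sheaves with finite-dimensional stalks.

For finite $W$, $\operatorname{Rep}\mathcal M$ is also the module category of the following algebra $R_W$. Adjoin to $k[W]$ commuting idempotents $f_s$ $(s\in S)$, with $tf_s=f_st$ for $t\in S\setminus\{s\}$. Put $e_I=\prod_{s\notin I}f_s$ and impose (M2) with $K=S$. Then invert the $|S|$ elements
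$$f_s\,w_S\,f_{s^*}\,w_S\,f_s+1-f_s,\qquad s^*=w_Ssw_S.$$

For $W=S_n$, (M2) has $O(n^3)$ instances. For $S_3$ it reduces to $e_{\{s\}}te_{\{s\}}=e_\emptyset te_\emptyset$ and the same relation with $s,t$ exchanged.

Let $\mathcal B$ be the groupoid whose objects are the spherical subsets, and in which a morphism $I\to J$ consists of an element $w\in W$ and a homotopy class of paths from $wF_I$ to $F_J$ within one stratum. The group $\mathcal B(\emptyset,\emptyset)$ is the Artin group $\mathrm{Br}_W$ [Br, vdL].

**Theorem B (basis).** The groupoid $\mathcal B$ embeds in $\mathcal M$. Every morphism $I\to J$ of $\mathcal M$ has a unique expression
$$y\;\delta^J_{J'}\;g\;\gamma^I_{I'}\;x^{-1},$$
where $I'\subset I$, $J'\subset J$, $g\in\mathcal B(I',J')$, and $x,y$ are shortest coset representatives for $W_I/W_{I'}$ and $W_J/W_{J'}$.

For finite $W$ we have $R_W=k[\operatorname{End}_{\mathcal M}(S)]$. Thus these expressions with $I=J=S$ form a basis of $R_W$, and $e_\emptyset R_We_\emptyset=k[\mathrm{Br}_W]$.

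**Theorem C (derived equivalence).** The functor $\Phi$ extends to a triangulated functor $D^b(\operatorname{Rep}\mathcal M)\to\mathsf D$. This is an equivalence if all strata $X_L$ are aspherical, and for $k=\mathbb Z$ the converse holds. In particular, for every finite $W$ and every $k$,
$$D^b(R_W\text{-Mod})\simeq\mathsf D.$$
The functor is also an equivalence in types $\tilde A_n$ and $\tilde C_n$.

We do not prove asphericity for general infinite $W$. For the open stratum it is the $K(\pi,1)$ conjecture, for which see the preprint [O]. For the other strata, compare the conjecture in [GHLY].

In §6 we deduce the conjecture of [KSSY] comparing graded bialgebras with the perverse Coxeter category of $GL_n$.

**Sources of ideas.** Identity (b) of Lemma 1 is the "proto-Langlands formula" of [KSSY] and a form of the bimonoid axiom of Aguiar and Mahajan [AM]. Our normal form is a braided version of their Janus monoid, and its uniqueness is proved by van der Waerden's trick. Relation (M2) resembles Godelle's presentation of Renner monoids [G]. The functor $\Phi$ is the Cousin complex of [KS], and the comparison of Ext groups follows the pattern of [BGS, §3.3].

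## 2. Reducing the Kapranov–Schechtman relations

Sections 2, 3 and 5 apply to any locally finite real arrangement in a convex open set, with any group of affine symmetries.

A face $A$ is determined by its signs $A_H\in\{+,-,0\}$. Let $Z(A)$ be the finite set of hyperplanes containing $A$. The *Tits product* $AB$ is the face containing $a+\varepsilon(b-a)$, for $a\in A$, $b\in B$ and small $\varepsilon>0$. Its sign at $H$ is $A_H$ if $A_H\ne0$, and $B_H$ otherwise. The product is associative.

Write $A\le B$ if $A\subset\bar B$. Write $A\sim B$ if $A$ and $B$ span the same flat, so that $AB\sim BA$. Distinct faces $A\sim B$ are *adjacent* if they share a face of codimension one in each. Say that $B$ is *between* $A$ and $C$ if
$$B_H\in\{0,A_H,C_H\}\quad\text{for every }H.$$
This holds if $(A,B,C)$ is *collinear*, that is, if a segment from $A$ to $C$ meets $B$.

The *star* of a face $O$ is the set of faces $\ge O$. It is the face poset of the finite central arrangement $Z(O)$, and its union $\mathrm{St}(O)$ is open and convex. Its *rays* are the faces covering $O$. Each ray $u$ has an opposite ray $\bar u$, and each face of the star is the product of its rays.

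Let $\mathcal Q$ be the category whose objects are the faces, generated by $\gamma\colon A\to B$ and $\delta\colon B\to A$ for $A\le B$, subject to the following relations of [KS].

**(Q1)** The $\gamma$'s are transitive, as are the $\delta$'s. Both are identities for $A=B$, and $\gamma\delta=1_B$.

For $A,B\ge O$, let $\varphi(B,A)$ be the composite $A\xrightarrow{\delta}O\xrightarrow{\gamma}B$. By (Q1) it is independent of $O$: compare two choices $O,O'$ with $OO'$. It equals $\gamma$ if $A\le B$ and $\delta$ if $A\ge B$.

**(Q2)** $\varphi(A,B)\varphi(B,C)=\varphi(A,C)$ for collinear triples in a star.

**(Q3)** $\varphi(B,A)$ is inverted for adjacent $A,B$.

Fix $O$ and assume only (Q1). Put $e_A=\varphi(O,A)\varphi(A,O)$ for $A\ge O$. Then $e_Ae_B=e_Be_A=e_B$ for $A\le B$. The identity in (Q2) is equivalent to $e_Ae_Be_C=e_Ae_C$.

**Lemma 1.** For faces in the star of $O$, the following are equivalent.

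- (a) $e_Ae_Be_C=e_Ae_C$ for all collinear triples.
- (b) $e_Ae_B=e_{AB}e_{BA}$ for all $A,B$.
- (c) $e_Ae_Be_C=e_Ae_C$ whenever $B$ is between $A$ and $C$.
- (d) Identity (b) holds for pairs of rays, and $e_Ae_B=e_{AB}$ whenever no hyperplane strictly separates $A$ and $B$.

*Proof.* Multiplying (b) on the left by $e_{AB}$, or on the right by $e_{BA}$, gives
$$\text{(L)}\quad e_Ae_B=e_{AB}e_B,\qquad\qquad\text{(R)}\quad e_Ae_B=e_Ae_{BA}.$$
Conversely, (L) for $(A,B)$ and (R) for $(AB,B)$ give (b). The triples $(A,AB,B)$ and $(A,BA,B)$ are collinear, so (a) implies (b). The implications (c)⇒(a) and (b)⇒(d) are clear.

*(b)⇒(c).* If $B$ is between $A$ and $C$, then $ABC=AC$ and $CBA=CA$. Applying (L), (b) and (R) in turn gives
$$e_Ae_Be_C=e_{AC}\,e_{BCA}\,e_{CA},\qquad\text{while}\qquad e_Ae_C=e_{AC}e_{CA}.$$
The face $BCA$ is between $AC$ and $CA$, and these three span the same flat. So we may assume $A\sim B\sim C$.

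Let $A_0,\dots,A_m$ be a minimal gallery in this flat, within the star. Let $P$ be the common codimension-one face of $A_{m-1}$ and $A_m$. Then $PA_0=A_{m-1}$, so (R) gives
$$e_{A_0}e_{A_m}=e_{A_0}e_Pe_{A_m}=e_{A_0}e_{A_{m-1}}e_{A_m}.$$
By induction, $e_{A_0}e_{A_m}=e_{A_0}e_{A_1}\cdots e_{A_m}$. Since $B$ lies on a minimal gallery from $A$ to $C$, (c) follows.

*(d)⇒(b).* By symmetry it suffices to prove (L). We use induction on the number $m(A,B)$ of strictly separating hyperplanes. The case $m=0$ follows from (d). Let $m(A,B)=m>0$.

Suppose first that $B=v$ is a ray. Choose a separating hyperplane $H$ and a ray $u\le A$ not contained in $H$. A hyperplane separating $A$ from $uv$ must contain $u$ and separate $A$ from $v$. Hence $m(A,uv)<m$. Since $Auv=Av$, the induction hypothesis and (L) for rays give
$$e_Ae_v=e_Ae_ue_v=e_Ae_{uv}e_v=e_{Av}e_{uv}e_v=e_{Av}e_ue_v=e_{Av}e_v.$$

In general, let $v_1,\dots,v_r$ be the rays of $B$, and put $A_j=Av_1\cdots v_j\le AB$. A hyperplane separating $A_j$ from $v_{j+1}$ separates $A$ from $B$. So (L) is known for $(A_j,v_{j+1})$, and
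$$e_{A_j}e_B=e_{A_j}e_{v_{j+1}}e_B=e_{A_{j+1}}e_B.$$
Since $A_0=A$ and $A_r=AB$, this proves (L). ∎

Assume these conditions. Let $A\sim B$ lie in the star, and let $C$ be any face. By (c),
$$\begin{aligned}\varphi(BC,B)\varphi(B,A)&=\varphi(BC,AC)\varphi(AC,A),\\ \varphi(B,A)\varphi(A,AC)&=\varphi(B,BC)\varphi(BC,AC).\end{aligned}\tag{1}$$
Indeed, both sides of the first line equal $\varphi(BC,A)$, and both sides of the second equal $\varphi(B,AC)$.

**Lemma 2.** Under the conditions of Lemma 1, invertibility of $\varphi(B,A)$ for any one of the following classes of pairs in the star implies it for the others: adjacent pairs; all pairs $A\sim B$; pairs of opposite rays.

*Proof.* Factoring along a minimal gallery passes from the first class to the second, which contains the third.

Assume invertibility for opposite rays. Let $A,B$ be adjacent along $P$, and choose a ray $u\le A$ with $u\not\le P$. Put $A'=\bar uA$. By (1) and (Q1), $\varphi(A',A)$ is a retract of $\varphi(\bar u,u)$, so it is invertible. The same holds for $\varphi(A,A')$.

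A hyperplane separating $A$ from $B$ contains $P$ but not $A=Pu$, so it does not contain $u$. Hence $B$ is between $A$ and $A'$. The factorisations
$$\varphi(A',A)=\varphi(A',B)\varphi(B,A),\qquad\varphi(A,A')=\varphi(A,B)\varphi(B,A')$$
give a left inverse for $\varphi(B,A)$ and a right inverse for $\varphi(A,B)$. Exchanging $A$ and $B$ finishes the proof. ∎

## 3. The normal form

Let $\mathcal G$ be the groupoid on the faces generated by $\tau(B,A)\colon A\to B$, for $A\sim B$ in a common star. Its relations are $\tau(C,B)\tau(B,A)=\tau(C,A)$, for $A\sim B\sim C$ in a common star with $B$ between $A$ and $C$. Let $\mathcal G_L$ be its part on the faces spanning $L$.

For a finite central arrangement, $\mathcal G_L$ is the fundamental groupoid of $X_L$ with one base point in each such face. This is Salvetti's theorem [Sa]; see also [KS, Proposition 9.11]. The element $\tau(B,A)$ is the path along any minimal gallery that passes each wall with imaginary part pointing in the direction of travel. The same description holds for locally finite arrangements, by van Kampen's theorem for the cover of $X_L$ by the sets $X_L\cap(\mathrm{St}(O)+iV)$.

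Right multiplication by a face $C$ preserves stars, the relation $\sim$, and betweenness among faces spanning the same flat. It therefore defines an endofunctor $\beta\mapsto\beta^C$ of $\mathcal G$, with
$$\tau(B,A)^C=\tau(BC,AC).$$
We have $(\beta^C)^D=\beta^{CD}$. For $\beta$ in $\mathcal G_L$, the morphism $\beta^C$ depends only on the signs of $C$ at hyperplanes containing $L$. It equals $\beta$ if these signs vanish.

By Lemmas 1 and 2, $\tau\mapsto\varphi$ defines a functor $\iota\colon\mathcal G\to\mathcal Q$.

**Theorem 3.** Every morphism $A\to B$ in $\mathcal Q$ has a unique expression
$$\varphi(B,B')\,\iota(\beta)\,\varphi(A',A),\qquad A'\ge A,\quad B'\ge B,\quad\beta\in\mathcal G(A',B').$$

*Proof. Existence.* The identities (1) pass to composites and inverses. So for any $\beta\colon A\to B$ in $\mathcal G$ and any face $C$,
$$\begin{aligned}\varphi(BC,B)\iota(\beta)&=\iota(\beta^C)\varphi(AC,A),\\ \iota(\beta)\varphi(A,AC)&=\varphi(B,BC)\iota(\beta^C).\end{aligned}\tag{2}$$
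Thus a $\gamma$ can be moved to the right of $\iota(\beta)$, and a $\delta$ to its left. A composite $\gamma\delta$ has the form $\varphi(C,B)$, and Lemma 1(b) says that
$$\varphi(C,B)=\varphi(C,CB)\,\iota(\tau(CB,BC))\,\varphi(BC,B).$$
Hence the set of morphisms $\delta\,\iota(\beta)\,\gamma$ is stable under left multiplication by each $\gamma$, $\delta$ and $\iota(\beta')$. These generate $\mathcal Q$.

*Uniqueness.* We construct a functor from $\mathcal Q$ to sets. Let $Y(B)$ be the set of morphisms of $\mathcal G$ whose target is $\ge B$. If $\beta$ has target $T$, and $C$ and $T$ lie in a common star, put
$$\epsilon_C\beta=\tau(CT,TC)\,\beta^C\in Y(C).$$
The operator $\epsilon_C$ is the identity on $Y(C)$.

Suppose that $T,C,D$ lie in a star and that $C$ is between $T$ and $D$. We claim that
$$\epsilon_D\epsilon_C\beta=\epsilon_D\beta.\tag{3}$$
The left side is
$$\tau(DCT,CTD)\,\tau(CTD,TCD)\,\beta^{CD}.$$
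The hypothesis gives $DCT=DT$, $TCD=TD$ and $\beta^{CD}=\beta^D$. It also shows that $CTD$ is between $TD$ and $DT$. This proves (3).

For $B\le C$, let $\delta$ act by the inclusion $Y(C)\subset Y(B)$, and let $\gamma$ act by $\epsilon_C\colon Y(B)\to Y(C)$. Then (Q1) follows from (3) with $C\le D$. The morphism $\varphi(C,A)$ acts by $\epsilon_C$. If $C$ is between $A$ and $D$, then it is between $T$ and $D$ for every $T\ge A$. So (3) gives (Q2).

For $\alpha\colon A\to B$ in $\mathcal G$ and $\beta\in Y(A)$ with target $T$, put
$$\alpha*\beta=\alpha^T\beta\in Y(B).$$
This is an action of the groupoid $\mathcal G$, because $(\alpha')^{BT}=(\alpha')^T$ when $\alpha'$ has source $B$. For $\alpha=\tau(B,A)$ we have $TB=T$ and $\beta^B=\beta$, so
$$\alpha*\beta=\tau(BT,T)\beta=\epsilon_B\beta.$$
Therefore (Q3) holds, and each $\iota(\alpha)$ acts by $\alpha*(-)$.

The expression in the theorem sends $1_A\in Y(A)$ first to $1_{A'}$ and then to $\beta\in Y(B)$. So the morphism determines $\beta$, and hence $A'$ and $B'$. ∎

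Put $\mathcal Q_W=\mathcal Q\rtimes W$ and $\mathcal G_W=\mathcal G\rtimes W$. These are obtained by adjoining arrows $w\colon A\to wA$, with the group law and the equivariance relations. Every morphism is uniquely of the form $f\circ w$. Theorem 3 and (2) therefore give the following.

**Corollary 4.** The groupoid $\mathcal G_W$ embeds in $\mathcal Q_W$. Every morphism of $\mathcal Q_W$ factors uniquely as $\delta g\gamma$ with $g$ in $\mathcal G_W$. The morphisms $g\gamma$ form a subcategory $\mathcal Q^\gamma$, and the morphisms $\delta g$ form a subcategory $\mathcal Q^\delta$.

## 4. The Coxeter presentation

**Proposition 5.** The assignment $I\mapsto F_I$ defines an equivalence $\mathcal M\to\mathcal Q_W$.

*Proof.* Let $\mathcal F$ be the category on all faces generated by $\gamma,\delta,w$, with only the transitivity, identity, group and equivariance relations. Let $\mathcal F^+$ be presented by (M1) without its last relation. The closed fundamental chamber is a strict fundamental domain, so $\mathcal F^+\to\mathcal F$ is an equivalence. This is shown in [W, proof of Theorem 1.3.3], which is unaffected by §7.

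We obtain $\mathcal Q_W$ from $\mathcal F$ by imposing $\gamma\delta=1$, (Q2) and (Q3). It suffices to impose one condition from each $W$-orbit. Every star is contained in a translate of the star of some $F_K$ with $K$ maximal spherical. In these stars, Lemmas 1 and 2 replace (Q2) and (Q3) by condition (d) and invertibility for opposite rays. We now identify the orbits of these conditions, using $e_{wF_I}=we_Iw^{-1}$ for $w\in W_K$.

Two faces that are not strictly separated lie in a common closed chamber. Such a pair is conjugate to some $(F_I,F_J)$, and $F_IF_J=F_{I\cap J}$. These conditions, together with $\gamma\delta=1$, are equivalent to the last relation of (M1).

A pair of rays is conjugate to $(F_I,dF_J)$, with $I,J,d$ as in (M2). Since $d$ is shortest in $W_Id$,
$$F_I\cdot dF_J\le F_I\cdot dF_\emptyset=F_\emptyset.$$
The stabiliser of $F_I\cdot dF_J$ is $W_I\cap dW_Jd^{-1}$, which equals $W_{I\cap dJd^{-1}}$ by Kilmoyer's theorem [GP, §2.1]. Hence $F_I\cdot dF_J=F_{I\cap dJd^{-1}}$. Symmetrically, $dF_J\cdot F_I=dF_{J\cap d^{-1}Id}$. So identity (b) for this pair is (M2).

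Finally, the ray opposite to $F_I$ is $w_KF_{I^*}$. So invertibility for opposite rays is (M3). ∎

*Proof of Theorem B.* The groupoid $\mathcal B$ is the full subgroupoid of $\mathcal G_W$ on the faces $F_I$. The faces $\ge F_I$ are uniquely of the form $xF_{I'}$, with $I'$ and $x$ as in the theorem, and likewise for $F_J$. A morphism $xF_{I'}\to yF_{J'}$ of $\mathcal G_W$ is uniquely $ygx^{-1}$ with $g\in\mathcal B(I',J')$. The normal form now follows from Corollary 4 and Proposition 5.

Let $W$ be finite, and let $u$ be the ray $F_{S\setminus\{s\}}$. The corresponding element inverted in $R_W$ is $e_ue_{\bar u}e_u+1-e_u$. It is invertible exactly when $\varphi(u,\bar u)\varphi(\bar u,u)$ is. Requiring this for all rays is equivalent to (M3).

So $E\mapsto E(S)$ is an equivalence from $\operatorname{Rep}\mathcal M$ to $R_W$-modules, with inverse $N\mapsto(e_IN)_I$. It is also an equivalence to $k[\operatorname{End}(S)]$-modules, since every object of $\mathcal M$ is a retract of $S$. Restriction along $R_W\to k[\operatorname{End}(S)]$ is thus an equivalence, so this ring map is an isomorphism. ∎

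This also proves the assertion about $R_W$ in Theorem A.

## 5. From representations to sheaves

By Proposition 5 we may work with $\operatorname{Rep}=\operatorname{Rep}\mathcal Q_W$. Let $\operatorname{Rep}_{\le p}$ consist of the representations that vanish on faces of dimension greater than $p$. Let $\mathcal G_p\subset\mathcal G_W$ be the full subgroupoid on faces of dimension $p$.

Let $j_p\colon X_p\to X$ be the inclusion of the union of the strata of complex dimension $p$. A representation $M$ of $\mathcal G_p$ defines an equivariant local system on $X_p$. Tensor it on each $X_L$ with the orientation module of the real flat $L$, and call the result $\mathcal LM$. The functor $\mathcal L$ is an equivalence onto the equivariant local systems.

### The functor $\Phi$

For a face $F$ and $y\in V$, let $Fy$ be the face containing $x+\varepsilon y$, for $x\in F$ and small $\varepsilon>0$. The level sets of $y\mapsto Fy$ are the cones of the central arrangement in $V$ parallel to $Z(F)$. Given $E\in\operatorname{Rep}$, let $\mathcal R_F$ be the sheaf on $V$ that is constant on these cones, with stalks $E(Fy)$ and generisation maps $\gamma$.

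For $F\le F'$, the maps $\varphi(Fy,F'y)$ define a morphism $\mathcal R_{F'}\to\mathcal R_F$. Indeed, for $y'$ near $y$, both $Fy$ and $F'y'$ are between $F'y$ and $Fy'$, so the generisation square commutes by Lemma 1(c). These morphisms are transitive, since $F'y$ is between $F''y$ and $Fy$ when $F\le F'\le F''$.

Let $\mathrm{or}(F)$ be the orientation module of $F$. On $X=U\times V$ define
$$(\Phi E)^{-p}=\bigoplus_{\dim F=p}(k_{\bar F}\boxtimes\mathcal R_F)\otimes\mathrm{or}(F).$$
The differential combines the restrictions $k_{\bar F'}\to k_{\bar F}$, the morphisms just defined, and the incidence signs. This is a bounded complex of equivariant sheaves, and it is exact as a functor of $E$. So $\Phi$ extends to bounded derived categories.

At a point $x+iy$ with $x\in C$, the stalk is
$$\mathsf K(C,y)=\bigoplus_{F\ge C}E(FD)\otimes\mathrm{or}(F),\qquad D=Cy,$$
with $F$ in degree $-\dim F$. This point lies in $X_L$, where $L$ is the flat spanned by $D$.

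**Lemma 6.** We have $\Phi E\in\mathsf D$. For $E\in\operatorname{Rep}_{\le p}$ there is a natural quasi-isomorphism $\mathcal L(E|_{\mathcal G_p})[p]\to j_p^*\Phi E$.

*Proof.* Keep the notation above. Points $x'+iy'$ of $X_L$ near $x+iy$ satisfy $Fy'=Fy$ for all $F\ge C$. So on a neighbourhood in $X_L$, the constant complex $\mathsf K(C,y)$ maps to $\Phi E$. The stalk maps are the projections
$$\mathsf K(C,y)\to\mathsf K(C',y),\qquad C\le C'\subset L.$$
We show that these are quasi-isomorphisms.

Filter both complexes by $\dim DF$. The graded pieces split according to the face $G=DF\ge D$. On the summand for $G$, identify each $E(FD)$ with $E(G)$ by $\varphi(G,FD)$, which is invertible by Lemma 2. These identifications commute with the maps $\varphi(FD,F'D)$ in the differential, because $FD$ is between $F'D$ and $DF$ for $F\le F'$.

The summand is therefore $E(G)$ tensored with the cellular Borel–Moore chain complex of
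$$\Omega_C=\{x'\in\mathrm{St}(C):x'\text{ has sign }G_H\text{ for all }H\in Z(D)\}.$$
The sets $\Omega_{C'}\subset\Omega_C$ are convex and open in the flat spanned by $G$. They are nonempty, since they contain $C'G$. So restriction induces an isomorphism on Borel–Moore homology. This proves that $\Phi E\in\mathsf D$.

Now let $E\in\operatorname{Rep}_{\le p}$. Then $\Phi E$ lies in degrees $\ge-p$. Its stalk at a real point of a $p$-dimensional face $A$ is $E(A)\otimes\mathrm{or}(A)[p]$. Since the strata are connected, $j_p^*\Phi E$ is naturally quasi-isomorphic to its cohomology in degree $-p$, which is a local system.

To find its monodromy, let $A,B$ be $p$-dimensional faces adjacent along $P$, and choose $y$ with $Py=B$. Orient $A$ and $B$ by one orientation of their flat. Up to sign, $\mathsf K(P,y)$ is
$$E(A)\oplus E(B)\to E(B),\qquad(a,b)\mapsto\varphi(B,A)a-b.$$
So transport along $\tau(B,A)$ is $\varphi(B,A)$, as required. ∎

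### Standard and costandard objects

Let $M\in\operatorname{Rep}\mathcal G_p$. Extend it by zero to the other faces, obtaining a representation of $\mathcal Q^\gamma$ and one of $\mathcal Q^\delta$. Let $\Delta M$ be its induction from $\mathcal Q^\gamma$ to $\mathcal Q_W$, and $\nabla M$ its coinduction from $\mathcal Q^\delta$. By Corollary 4,
$$\mathcal Q_W(-,A)=\coprod_{B\ge A}\mathcal Q^\gamma(-,B),\qquad\mathcal Q_W(A,-)=\coprod_{B\ge A}\mathcal Q^\delta(B,-).$$
Hence these induction and coinduction functors are exact, and
$$\Delta M(A)=\nabla M(A)=\bigoplus_{B\ge A,\ \dim B=p}M(B).$$
On $\Delta M$ the $\delta$'s act by inclusions. On $\nabla M$ the $\gamma$'s act by projections. Both lie in $\operatorname{Rep}_{\le p}$ and restrict to $M$ on $\mathcal G_p$.

Since $\mathcal Q^\gamma(A,-)=\coprod_{B\ge A}\mathcal G_W(B,-)$, the restriction of $\nabla M$ to $\mathcal Q^\gamma$ is the coinduction of $M$ from $\mathcal G_W$. That coinduction functor is also exact. For $N\in\operatorname{Rep}\mathcal G_q$, two applications of Shapiro's lemma give
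$$\operatorname{Ext}^n(\Delta M,\nabla N)\cong\operatorname{Ext}^n_{\mathcal G_W}(M,N).\tag{4}$$
The right side vanishes for $p\ne q$. For $p=q$ the isomorphism is restriction to $\mathcal G_p$.

**Lemma 7.** $\Phi\Delta M\cong j_{p!}\mathcal LM[p]$ and $\Phi\nabla M\cong Rj_{p*}\mathcal LM[p]$.

*Proof.* Lemma 6 gives both restrictions to $X_p$.

The stalk of $\Phi\Delta M$ at a real point of a face $D$ is
$$\bigoplus_{B\ge D,\ \dim B=p}M(B)\otimes\Big(\bigoplus_{D\le F\le B}\mathrm{or}(F)\Big).$$
Up to shift, the inner complex is the Borel–Moore complex of a closed pointed cone. It is acyclic unless $D=B$. By constructibility, $\Phi\Delta M$ vanishes off $X_p$. This proves the first claim.

For $\nabla M$, the sheaf $\mathcal R_F$ is the sum over $B\ge F$ of the constant sheaves $M(B)$ on the closed cones $\{y:Fy\le B\}$. So each term of $\Phi\nabla M$ is a locally finite sum of constant sheaves on closures of cells
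$$F+i\{y:Fy=B\}\subset X_p.$$
These cells are convex and relatively open, so each such sheaf is the derived direct image of a constant sheaf on the cell. By base change, $j_q^!\Phi\nabla M=0$ for $q\ne p$. This proves the second claim. ∎

### Proof of Theorems A and C

*Step 1: $\Phi E$ is perverse.* Let $E\in\operatorname{Rep}_{\le p}$ and $M=E|_{\mathcal G_p}$. Adjunction gives maps $\Delta M\to E\to\nabla M$ whose kernels and cokernels lie in $\operatorname{Rep}_{\le p-1}$.

By induction on $p$, every $E$ is an iterated extension in $D^b(\operatorname{Rep})$ of objects $\Delta M[m]$ with $m\ge0$. It is also an iterated extension of objects $\nabla N[-m]$ with $m\ge0$. By Lemma 7, $\Phi$ sends objects of the first kind into ${}^p\mathsf D^{\le0}$ and those of the second kind into ${}^p\mathsf D^{\ge0}$. So $\Phi E$ is perverse.

*Step 2: comparison of Ext groups.* Consider the maps
$$\operatorname{Ext}^n(E,E')\to\operatorname{Hom}_{\mathsf D}(\Phi E,\Phi E'[n]).\tag{5}$$
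We claim that they are bijective for $n\le1$ and injective for $n=2$, and that they are all bijective if the strata are aspherical. Each property passes to extensions in either variable, by the four lemma. Each is also preserved by the shifts in Step 1. So we may take $E=\Delta M$ and $E'=\nabla N$.

If $M$ and $N$ live in different dimensions, both sides vanish, by (4) and Lemma 7. Otherwise consider
$$\operatorname{Ext}^n_{\mathcal G_p}(M,N)\to\operatorname{Ext}^n(\Delta M,\nabla N)\xrightarrow{(5)}\operatorname{Hom}(\Phi\Delta M,\Phi\nabla N[n])\xrightarrow{j_p^*}\operatorname{Hom}(\mathcal LM,\mathcal LN[n]).$$
The first map applies $\Delta$ and composes with $\Delta N\to\nabla N$. It is a section of (4), hence bijective. The last map is bijective by Lemma 7 and adjunction. By the naturality in Lemma 6, the composite is the map induced by $\mathcal L$.

Work on the $W$-orbit of one stratum $X_L$. Let $\tilde X_L$ be its universal cover and $\Gamma$ the corresponding vertex group of $\mathcal G_p$. The orientation twists cancel, and the composite is the edge map of the Cartan–Leray spectral sequence
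$$\operatorname{Ext}^a_{k\Gamma}\big(M,H^b(\tilde X_L;N)\big)\Rightarrow\operatorname{Hom}(\mathcal LM,\mathcal LN[a+b]).$$
The row $b=1$ vanishes. If $X_L$ is aspherical, all rows $b>0$ vanish. This proves the claim.

*Step 3: Theorem A.* By Steps 1 and 2, $\Phi\colon\operatorname{Rep}\to\mathsf{Perv}$ is exact and fully faithful, and its essential image is closed under extensions.

Let $\mathcal P$ be a perverse sheaf supported on strata of dimension $\le p$. Then $j_p^*\mathcal P=\mathcal LM[p]$ for some $M$. Lemma 7 and adjunction give maps
$$\Phi\Delta M\xrightarrow{a}\mathcal P\xrightarrow{b}\Phi\nabla M,$$
which are isomorphisms on $X_p$. The object $\operatorname{im}(ba)$ is in the essential image. The objects $\ker b$ and $\operatorname{im}b/\operatorname{im}(ba)$ are supported on strata of dimension less than $p$, so they are in the essential image by induction. Hence so is $\mathcal P$.

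Over a field, $\Phi$, $\Delta$ and $\nabla$ preserve finite-dimensionality. The same induction therefore works in the finite-dimensional categories.

*Step 4: Theorem C.* If all strata are aspherical, Step 2 shows that $\Phi$ is fully faithful on $D^b(\operatorname{Rep})$. Its image contains the objects $j_{p!}\mathcal LM$, which generate $\mathsf D$. So it is an equivalence.

Conversely, suppose that $\Phi$ is an equivalence for $k=\mathbb Z$. Taking $M=\mathbb Z\Gamma$ in Step 2 gives $H^b(\tilde X_L;N)=0$ for all $b>0$ and all abelian groups $N$. So the simply connected manifold $\tilde X_L$ is acyclic, and hence contractible.

For finite $W$, the restriction of the arrangement to any flat is simplicial, so $X_L$ is aspherical by Deligne [D]. In types $\tilde A$ and $\tilde C$, every restriction to a positive-dimensional Euclidean flat is again an arrangement of that type, and its complement is aspherical by Okonek [Ok]. ∎

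## 6. A conjecture of Kapranov, Schechtman, Schiffmann and Yuan

Let $W$ be finite and $k$ a field of characteristic zero. The *perverse Coxeter category* $\mathcal C$ of [KSSY] has as objects the subsets of $S$, and
$$\mathcal C(I,J)=\Big(\bigoplus_{A\in WF_I,\ B\in WF_J}k\mathcal Q(A,B)\Big)^W.$$
Write $\operatorname{Res}$, $\operatorname{Ind}$ and $[\beta]$ for the orbit sums of $\gamma$, $\delta$ and $\iota(\beta)$.

Let $\mathfrak B$ be the $k$-linear braided monoidal category freely generated by a graded bialgebra $(a_m)_{m\ge0}$ with $a_0=\mathbf 1$. Its degree $n$ part $\mathfrak B_n$ has as objects the compositions of $n$, which correspond to the subsets of $S$ for $W=S_n$. In [KSSY] a functor $\Psi\colon\mathfrak B_n\to\mathcal C$ is constructed and conjectured to be an equivalence. It sends multiplications, comultiplications and elementary braidings to $\operatorname{Ind}$, $\operatorname{Res}$ and the corresponding $[\tau]$. Nonzero normalising scalars would not affect the argument below.

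**Corollary D.** For every finite $W$, a basis of $\mathcal C(I,J)$ is given by the products
$$\operatorname{Ind}_{J'}^J\circ[\beta]\circ\operatorname{Res}^I_{I'},\qquad I'\subset I,\quad J'\subset J,\quad\beta\in(\mathcal G/W)(I',J').$$
For $W=S_n$, the functor $\Psi$ is an equivalence.

*Proof.* By Theorem 3, the sums over $W$-orbits of triples $(A,\beta,B)$, with $\beta\colon A'\to B'$, $A\le A'$ and $B\le B'$, form a basis. A face has at most one subface of each type, so $\beta$ determines $A$ and $B$. The orbit sum is therefore the stated product.

The stabiliser of a face fixes its flat pointwise. So the elements $[\beta]$ compose as in the quotient groupoid $\mathcal G/W$. For $W=S_n$ this is the groupoid of braids whose strands are coloured by positive integers with sum $n$.

In $\mathfrak B_n$, consider the composites $\mu\circ b\circ\nu$. Here $\nu$ is a tensor product of iterated comultiplications, $b$ is a coloured braid, and $\mu$ is a tensor product of iterated multiplications. Factors $a_0$ are removed using the unit and counit axioms. The span of these composites is stable under left composition with each generator:

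- For a multiplication, use associativity.
- For a braiding or its inverse, use naturality.
- For a comultiplication, move it past $\mu$ by the iterated bialgebra axiom and past $b$ by naturality, then use coassociativity.

So these composites span each Hom space. They have the same index set as the basis above, and $\Psi$ maps them to that basis. Hence $\Psi$ is fully faithful. It is bijective on objects. ∎

## 7. Weissman's relation (5)

Relation (5) of [W, Theorem 4.3.1] concerns a partition $S=I\sqcup J$, subsets $A,B\subset I$, and elements $w_1,w_2\in W_I$ with $w=w_2w_1$. It imposes
$$e_{A\cup J}\,w_1\,e_J\,w_2\,e_{B\cup J}=e_{A\cup J}\,w\,e_{B\cup J}\tag{6}$$
whenever
$$\ell(ww_Bw_A)=\ell(ww_Bw^{-1})+\ell(w_2)+\ell(w_1)+\ell(w_A).$$
Its derivation assumes that $W_I$ acts simply transitively on the chambers of the fixed space of $W_J$. In general $W_I$ does not preserve that space.

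**As printed, the relation excludes some perverse sheaves.** In $S_3$ take $J=\emptyset$, $A=\{s\}$, $B=S$, $w_1=1$ and $w_2=t$. The length condition reads $3=1+1+0+1$, and (6) gives $e_\emptyset=e_{\{s\}}$. This fails for the sum of the shifted constant sheaves on the three reflection lines, where $e_\emptyset=0\ne e_{\{s\}}$.

**The natural repair is too weak.** Suppose instead that (6) is imposed when $w=w_1w_2$ and lengths add in $w_Aw_1w_2w_B$. Take $W=S_4$, whose rays are the proper nonempty subsets $u$ of $\{1,2,3,4\}$. On the permutation module with basis $(b_u)$, put $e_S=1$, put $e_{I'}=0$ for $|I'|\le1$, and put $e_ub_v=c(u,v)b_u$. Here $c(u,v)=1$ if $u=v$, or if $u,v$ are disjoint with $|u|+|v|\ge3$. Otherwise $c(u,v)=0$.

Weissman's relations (1′)–(4) and the invertibility axiom (Q3) hold. Relation (6) is trivial for $|J|\ge2$. For $|J|\le1$ its left side is zero, and it only requires $c(u,v)=0$ for certain pairs of distinct rays:

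- If $J=\emptyset$, the two rays lie on no common hyperplane.
- If $|J|=1$, they are nested or differ by a transposition.

In all these cases $c(u,v)=0$. However, $e_{\{1\}}e_{\{2,3\}}\ne0$, whereas Lemma 1(b) forces this product to vanish. So this module does not come from a perverse sheaf.
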